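\documentclass[10pt]{article}
\usepackage[hmargin=1in,height=9.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\hE}{\mathbb{E}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\hN}{\mathbb{N}}
\newcommand{\hS}{\mathbb{S}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\hK}{\mathbb{K}}
\newcommand{\hV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
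\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf A Direct Approach to Doubly Reflected BSDEs with\\ Integrable Parameters and Related Dynkin Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Yao on doubly reflected backward stochastic differential equations (BSDEs) with integrable parameters and completely separated obstacles. One application of It\^o's formula gives a quantitative comparison between subsolutions and supersolutions of class (D). This inequality shows that the equations penalized at both obstacles have solutions forming a Cauchy sequence. It also gives uniqueness, and a saddle point of the Dynkin game under $g$-evaluation. No result on reflected BSDEs is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the doubly reflected backward stochastic differential equation
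\begin{equation}\label{DRBSDE}
\begin{cases}
\displaystyle Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds+(K_T-K_t)-(J_T-J_t)-\int_t^T Z_s\,dB_s, & t\in[0,T],\\[2mm]
L_t\le Y_t\le U_t, & t\in[0,T],\\[1mm]
\displaystyle \int_0^T (Y_t-L_t)\,dK_t=\int_0^T (U_t-Y_t)\,dJ_t=0 .
\end{cases}
\end{equation}
The obstacles $L<U$ are continuous, and $\xi$, $\sup_t L^+_t$ and $\sup_t U^-_t$ are only assumed integrable. Bayraktar and Yao \cite[Theorem 2.1]{BY} proved that \eqref{DRBSDE} has exactly one solution with $Y$ of class (D), and that $Y$ is the value of a Dynkin game under the nonlinear expectation induced by $g$. We prove their theorem, with the same hypotheses and conclusions, directly from the solvability of the equation without obstacles.

Equations with one obstacle go back to El Karoui et al.\ \cite{EKPPQ}. Cvitani\'c and Karatzas \cite{CK} added the second obstacle and found the link with Dynkin games; see \cite{DQS} for games under $g$-evaluation. Their existence result is for square-integrable data under Mokobodzki's condition, which asks for a difference of non-negative supermartingales between the obstacles. Hamad\`ene and Hassani \cite{HH} replaced this condition by $L<U$, building a solution from local ones. For integrable data, Briand et al.\ \cite{BDHPS} solved the equation without obstacles, and Klimsiak \cite{K13} treated two obstacles under a condition of Mokobodzki type.

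The proof in \cite{BY} adapts the method of \cite{HH}. It first solves the one-obstacle problem by monotone penalization, using weak compactness and a regularity argument for monotone limits. It then runs an increasing and a decreasing scheme of one-obstacle problems, shows that their limits agree, and joins the resulting local solutions.

Later work replaced the alternating local solutions by localization. For generators independent of $z$, Topolewski \cite{T} placed a process of finite variation between the obstacles, so that Mokobodzki's condition holds up to suitable stopping times. Klimsiak and Rzymowski \cite{KR1,KR3} used localization for generators that depend on $z$. They allow irregular obstacles and arbitrary growth in $y$, which we do not consider. This is the simplest earlier route to \eqref{DRBSDE} that we know, but it starts from the existence theory for reflected equations under Mokobodzki's condition (see e.g.\ \cite{KRS2}).

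We use a single sequence of ordinary BSDEs,
\begin{equation}\label{pen}
Y^n_t=\xi+\int_t^T\Big(g(s,Y^n_s,Z^n_s)+n(L_s-Y^n_s)^+-n(Y^n_s-U_s)^+\Big)ds-\int_t^T Z^n_s\,dB_s,
\end{equation}
and show that it is Cauchy. The main tool is the inequality
\[
\hE\Big[\big((Y_\nu-Y'_\nu)^+\wedge 1\big)^2\Big]\le C\,\Big(\hE\big[(Y_\sigma-Y'_\sigma)^+\big]\Big)^{1/2}
\]
for a subsolution $Y$ and a supersolution $Y'$ on a stochastic interval $[\nu,\sigma]$. Now $Y^n$ is a subsolution while it stays above $L$, and $Y^m$ is a supersolution while it stays below $U$. At the first time one of these conditions fails, $Y^n-Y^m$ is at most the amount by which the two processes violate the constraints. Since these violations tend to zero, $Y^n$ converges uniformly in probability. The limit is therefore continuous, and no monotone limit theorem, weak compactness or pasting is needed. The strict inequality $L<U$ serves only to recover $Z$, $K$ and $J$. The same comparison inequality gives uniqueness and solves the game.

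Several ingredients are borrowed. The scheme \eqref{pen} is classical, and its convergence for integrable data is obtained in \cite{K21,KR3} through reflected BSDEs. Lemma \ref{lem:energy} combines the standard estimate of $Z$ (see \cite[Lemma 3.1]{BDHPS} and the appendix of \cite{BY}) with the interior-point estimate for convex constraints \cite{GP,KRS1}. The interior process we use is a smoothed form of the one in \cite[Lemma 3.1]{T}. The exponential weight in the proof of Proposition \ref{prop:pen} comes from \cite{EKPPQ}. Comparing two processes until one meets $L$ or the other meets $U$ is a device of \cite{HH,BY}, and \cite{K21} has a stability estimate in the obstacles for generators independent of $z$. A H\"older-type $L^1$ stability estimate for solutions of non-reflected equations was proved in \cite{KR2}. Proposition \ref{prop:comp} is a one-sided analogue, proved by truncating the power function used in \cite{BDHPS}; for other test-function proofs of $L^1$ comparison see \cite{FHT}. Our contribution is the one-step proof of this inequality and its use as a Cauchy criterion for \eqref{pen}.

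Section \ref{sec:main} states the theorem. Section \ref{sec:BSDE} presents the two estimates on which the proof rests, Section \ref{sec:eval} applies the second one to $g$-evaluations, and Section \ref{sec:pen} deals with the penalized equations. The proofs are collected in Section \ref{sec:proofs}.

\subsection{Notation and Definitions}

Let $T\in(0,\infty)$, let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,\hP)$, and let $\{\cF_t\}_{t\in[0,T]}$ be its augmented filtration. We write $\cT$ for the stopping times with values in $[0,T]$ and $\cT_{\nu,T}$ for those not smaller than $\nu$. We set $\inf\emptyset:=\infty$. Relations between random variables or paths hold almost surely. For a process $X$, put
\[
X_*:=\sup_{t\in[0,T]}|X_t|,\qquad \|X\|_D:=\sup_{\tau\in\cT}\hE|X_\tau| .
\]
The process is of class (D) if $\{X_\tau\}_{\tau\in\cT}$ is uniformly integrable. We use the following spaces.
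\begin{itemize}
\item $\hS^0$ consists of the real continuous adapted processes, $\hV^0$ of those with finite variation, and $\hK^0$ of the increasing ones that start at $0$.
\item $\hS^p:=\{X\in\hS^0:\hE[X_*^p]<\infty\}$ for $p>0$, and $\hS^1_\pm:=\{X\in\hS^0:X^\pm\in\hS^1\}$.
\item $\hH^{2,0}$ consists of the $\hR^d$-valued predictable processes $Z$ with $\int_0^T|Z_t|^2dt<\infty$, identified when they agree $dt\otimes d\hP$-a.e.
\end{itemize}

For $X\in\hS^0$, stopping when $|X|$ reaches $x$ gives $\hP\{X_*\ge x\}\le\|X\|_D/x$. This bound and Fubini's theorem yield
\begin{equation}\label{weak}
\hE[X_*^p]\le\frac{\|X\|_D^p}{1-p}\quad\text{for }p\in(0,1),\qquad \hE\int_0^T|X_t|\,dt\le T\|X\|_D .
\end{equation}
We also recall that a local submartingale of class (D) on a stochastic interval $[\nu,\sigma]$ satisfies $X_\nu\le\hE[X_\sigma|\cF_\nu]$, by localization and uniform integrability.

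\head{Standing assumptions on $g$.} As in \cite{BY}, a \emph{generator} is a function $g:[0,T]\times\Omega\times\hR\times\hR^d\to\hR$, measurable for the product of the progressive and Borel $\sigma$-fields, with the following property. There are $\kappa>0$, $\lambda\in\hR$, $\alpha\in(0,1)$ and a measurable process $h\ge0$ with $\hE\int_0^Th_t\,dt<\infty$ such that, $dt\otimes d\hP$-a.e.\ and for all $y,y',z,z'$,
\begin{itemize}
\item[\bf(H1)] $|g(t,y,z)-g(t,y,z')|\le\kappa|z-z'|$;
\item[\bf(H2)] $\operatorname{sgn}(y-y')\big(g(t,y,z)-g(t,y',z)\big)\le\lambda|y-y'|$;
\item[\bf(H3)] $g(t,\cdot,z)$ is continuous;
\item[\bf(H4)] $|g(t,y,0)|\le h_t+\kappa|y|$;
\item[\bf(H5)] $|g(t,y,z)-g(t,y,0)|\le\kappa(h_t+|y|+|z|)^\alpha$.
\end{itemize}
We may take $\lambda\ge0$. We may also take $h$ progressively measurable, because the smallest $h$ allowed by (H4) and (H5) is a supremum, over rational $(y,z)$, of progressively measurable processes. We fix
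\[
r:=\frac{1+\alpha}{2\alpha},\qquad\text{so that}\quad r>1\quad\text{and}\quad \alpha r<1 .
\]
The letter $C$ denotes constants that depend only on $\kappa,\lambda,\alpha,T$ and $\hE\int_0^Th_t\,dt$. Subscripts indicate further dependence.

\begin{deff}
A solution of BSDE$(\xi,g)$ is a pair $(Y,Z)\in\hS^0\times\hH^{2,0}$ with $Y_T=\xi$ and $dY_t=-g(t,Y_t,Z_t)\,dt+Z_t\,dB_t$. A solution of DRBSDE$(\xi,g,L,U)$ is a quadruple $(Y,Z,K,J)\in\hS^0\times\hH^{2,0}\times\hK^0\times\hK^0$ that satisfies \eqref{DRBSDE}.
\end{deff}

\begin{rem}\label{rem:gen}
If $g$ is a generator, so are $g_-(t,y,z):=-g(t,-y,-z)$ and $\one_{\{t\le\sigma\}}g$ for $\sigma\in\cT$. The maximum of two generators is a generator, since (H2) says that $g-\lambda y$ is non-increasing in $y$. For $L\in\hS^1_+$ and $U\in\hS^1_-$,
\[
g_n(t,y,z):=g(t,y,z)+n(L_t-y)^+-n(y-U_t)^+
\]
is a generator too: the added term is continuous and non-increasing in $y$, and its absolute value is at most $n(L^+_t+U^-_t+|y|)$.
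\end{rem}

\section{Main Result: Doubly Reflected BSDEs and Related Dynkin Games}\label{sec:main}

The following is Theorem 2.1 of \cite{BY}. The definition of the $g$-evaluation $\cE^g$ is recalled in Section \ref{sec:eval}.

\begin{thm}\label{thm:main}
Let $g$ be a generator, and let $\xi\in L^1(\cF_T)$, $L\in\hS^1_+$ and $U\in\hS^1_-$ satisfy $L_T\le\xi\le U_T$ and $L_t<U_t$ for all $t\in[0,T]$. Then DRBSDE$(\xi,g,L,U)$ has exactly one solution $(Y,Z,K,J)$ with $Y$ of class {\rm(D)}, and $Y\in\hS^p$ for every $p\in(0,1)$.

For $\nu,\tau,\gamma\in\cT$, set
\begin{gather*}
R(\tau,\gamma):=\one_{\{\tau<\gamma\}}L_\tau+\one_{\{\gamma\le\tau,\ \gamma<T\}}U_\gamma+\one_{\{\tau=\gamma=T\}}\xi,\\
\tau^*_\nu:=\inf\{t\in[\nu,T]:Y_t=L_t\}\wedge T,\qquad \gamma^*_\nu:=\inf\{t\in[\nu,T]:Y_t=U_t\}\wedge T .
\end{gather*}
Then, for all $\tau,\gamma\in\cT_{\nu,T}$,
\begin{equation}\label{game1}
\cE^g_{\nu,\tau\wedge\gamma^*_\nu}\big[Y_{\tau\wedge\gamma^*_\nu}\big]\le Y_\nu\le\cE^g_{\nu,\tau^*_\nu\wedge\gamma}\big[Y_{\tau^*_\nu\wedge\gamma}\big].
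\end{equation}
The pair $(\tau^*_\nu,\gamma^*_\nu)$ is a saddle point,
\begin{equation}\label{game2}
\esssup_{\tau\in\cT_{\nu,T}}\cE^g_{\nu,\tau\wedge\gamma^*_\nu}\big[R(\tau,\gamma^*_\nu)\big]=Y_\nu=\cE^g_{\nu,\tau^*_\nu\wedge\gamma^*_\nu}\big[R(\tau^*_\nu,\gamma^*_\nu)\big]=\essinf_{\gamma\in\cT_{\nu,T}}\cE^g_{\nu,\tau^*_\nu\wedge\gamma}\big[R(\tau^*_\nu,\gamma)\big],
\end{equation}
and $Y_\nu$ is the value of the game,
\begin{equation}\label{game3}
Y_\nu=\esssup_{\tau\in\cT_{\nu,T}}\,\essinf_{\gamma\in\cT_{\nu,T}}\cE^g_{\nu,\tau\wedge\gamma}\big[R(\tau,\gamma)\big]=\essinf_{\gamma\in\cT_{\nu,T}}\,\esssup_{\tau\in\cT_{\nu,T}}\cE^g_{\nu,\tau\wedge\gamma}\big[R(\tau,\gamma)\big].
\end{equation}
\end{thm}

\section{BSDEs with Integrable Parameters and a Quantitative Comparison}\label{sec:BSDE}

Apart from standard stochastic calculus, we quote one result. It concerns equations without obstacles, and it is already needed to define $\cE^g$.

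\begin{prop}[{\cite[Theorems 6.2 and 6.3]{BDHPS}}]\label{prop:BSDE}
For a generator $g$ and $\eta\in L^1(\cF_T)$, BSDE$(\eta,g)$ has exactly one solution $(Y,Z)$ such that $Y$ is of class {\rm(D)} and $\hE\big[(\int_0^T|Z_t|^2dt)^{p/2}\big]<\infty$ for all $p\in(0,1)$.
\end{prop}

\begin{deff}
A \emph{$g$-triple} is an element $(Y,Z,V)$ of $\hS^0\times\hH^{2,0}\times\hV^0$ such that $Y$ is of class (D) and
\[
dY_t=-g(t,Y_t,Z_t)\,dt-dV_t+Z_t\,dB_t,\qquad t\in[0,T].
\]
Given $\nu\le\sigma$ in $\cT$, it is a \emph{subsolution} on $[\nu,\sigma]$ if $dV\le0$ there, and a \emph{supersolution} on $[\nu,\sigma]$ if $dV\ge0$ there.
\end{deff}

No moment of $Z$ or $V$ is assumed. The next lemma supplies the ones we need.

\begin{lemm}\label{lem:energy}
Let $(Y,Z,V)$ be a $g$-triple and let $\nu\le\sigma$ in $\cT$.

\smallskip\noindent{\rm(1)} Suppose that $X\in\hV^0$ satisfies $(X_t-Y_t)\,dV_t\ge0$ on $[\nu,\sigma]$, and put
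\[
A:=\sup_{t\in[\nu,\sigma]}\big(|X_t|+|Y_t|\big)+\int_\nu^\sigma\big(h_t\,dt+|dX_t|\big).
\]
Then, for every $p>0$,
\[
\hE\bigg[\Big(\int_\nu^\sigma|Z_t|^2dt+\int_\nu^\sigma(X_t-Y_t)\,dV_t\Big)^{p/2}\bigg]\le C_p\,\hE[A^p].
\]
{\rm(2)} If $(Y,Z,V)$ is a subsolution or a supersolution on $[\nu,\sigma]$ and $\|Y\|_D\le M$, then
\[
\hE\int_\nu^\sigma\big(h_t+|Y_t|+|Z_t|\big)^{\alpha r}dt\le C_M .
\]
\end{lemm}

With this lemma we obtain the comparison inequality announced in the introduction.

\begin{prop}\label{prop:comp}
Let $(Y,Z,V)$ be a subsolution and $(Y',Z',V')$ a supersolution on $[\nu,\sigma]$, for the same generator $g$, with $\|Y\|_D\vee\|Y'\|_D\le M$. Then
\begin{equation}\label{comp}
\hE\Big[\big((Y_\nu-Y'_\nu)^+\wedge1\big)^2\Big]\le C_M\Big(\hE\big[(Y_\sigma-Y'_\sigma)^+\big]\Big)^{1/2}.
\end{equation}
In particular, $Y_\sigma\le Y'_\sigma$ implies $Y_\nu\le Y'_\nu$.
\end{prop}

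\section{$g$-Evaluations}\label{sec:eval}

Let $\nu\le\sigma$ in $\cT$ and let $\eta$ be a real $\cF_\sigma$-measurable random variable. If $\eta$ is integrable, one sets $\cE^g_{\nu,\sigma}[\eta]:=Y^{\sigma,\eta}_\nu$, where $(Y^{\sigma,\eta},Z^{\sigma,\eta})$ is the solution of BSDE$(\eta,\one_{\{t\le\sigma\}}g)$ given by Proposition \ref{prop:BSDE}. The payoff $R(\tau,\gamma)$ need not be integrable, so we keep the convention of \cite{BY}: $\cE^g_{\nu,\sigma}[\eta]:=-\infty$ if $\hE[\eta^-]=\infty$, and $\cE^g_{\nu,\sigma}[\eta]:=+\infty$ if $\hE[\eta^-]<\infty=\hE[\eta^+]$.

\begin{cor}\label{cor:eval}
If $(Y,Z,V)$ is a subsolution on $[\nu,\sigma]$ and $Y_\sigma\le\eta$, then $Y_\nu\le\cE^g_{\nu,\sigma}[\eta]$. If it is a supersolution on $[\nu,\sigma]$ and $Y_\sigma\ge\eta$, then $Y_\nu\ge\cE^g_{\nu,\sigma}[\eta]$.
\end{cor}

\section{Relaxed Solutions and Penalized BSDEs}\label{sec:pen}

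Let $(\xi,g,L,U)$ be as in Theorem \ref{thm:main}. We keep the sign conditions on the reflecting term in \eqref{DRBSDE}, but allow $Y$ to leave $[L,U]$.

\begin{deff}
A \emph{relaxed solution} is a $g$-triple $(Y,Z,V)$ such that $Y_T=\xi$ and
\begin{equation}\label{sign}
dV\le0\ \text{ on }\{t:Y_t>L_t\},\qquad dV\ge0\ \text{ on }\{t:Y_t<U_t\}.
\end{equation}
Its \emph{defect} is $\fd(Y):=\|(L-Y)^+\|_D+\|(Y-U)^+\|_D$.
\end{deff}

If $(Y,Z,K,J)$ solves \eqref{DRBSDE} and $Y$ is of class (D), then $(Y,Z,K-J)$ is a relaxed solution with defect zero. Relaxed solutions with small defects are close to each other:

\begin{prop}\label{prop:close}
Let $(Y,Z,V)$ and $(Y',Z',V')$ be relaxed solutions with $\|Y\|_D\vee\|Y'\|_D\le M$. Then
\[
\hP\big\{(Y-Y')_*\ge\varepsilon\big\}\le C_M\,\varepsilon^{-2}\big(\fd(Y)+\fd(Y')\big)^{1/2},\qquad\varepsilon\in(0,1].
\]
\end{prop}

For $n\in\hN$, let $(Y^n,Z^n)$ be the solution of \eqref{pen}, that is, of BSDE$(\xi,g_n)$, given by Proposition \ref{prop:BSDE}. Put
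\[
V^n_t:=n\int_0^t\big((L_s-Y^n_s)^+-(Y^n_s-U_s)^+\big)\,ds .
\]
Then $(Y^n,Z^n,V^n)$ is a relaxed solution. It is a triple for the original generator $g$, so the estimates above apply to it with constants independent of $n$.

\begin{prop}\label{prop:pen}
{\rm(1)} There is $W\in\hS^0$ of class {\rm(D)} such that $L^++U^-\le W$ and $|Y^n|\le W$ for all $n$.

\smallskip\noindent{\rm(2)} $\fd(Y^n)\to0$ as $n\to\infty$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Sections \ref{sec:BSDE} and \ref{sec:eval}}

\head{Proof of Lemma \ref{lem:energy}: (1)} For $t\in[\nu,\sigma]$, set
\[
G_t:=\int_\nu^t|Z_s|^2ds+\int_\nu^t(X_s-Y_s)\,dV_s,\qquad N_t:=\int_\nu^t(Y_s-X_s)Z_s\,dB_s .
\]
The process $G$ is continuous and increasing, and $\langle N\rangle_t\le A^2G_t$. It\^o's formula for $(Y-X)^2$ gives
\[
\int_\nu^t|Z_s|^2ds+2\int_\nu^t(X_s-Y_s)\,dV_s\le A^2+2A\int_\nu^t\big(|g(s,Y_s,Z_s)|\,ds+|dX_s|\big)-2N_t .
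\]
By (H1) and (H4), $2A|g(s,Y_s,Z_s)|\le2Ah_s+2(\kappa+\kappa^2)A^2+\frac12|Z_s|^2$. Hence $G_t\le CA^2+4|N_t|$. Let $\sigma_j:=\inf\{t\in[\nu,\sigma]:G_t\ge j\}\wedge\sigma$. The Burkholder--Davis--Gundy and Young inequalities yield
\[
\hE\big[G_{\sigma_j}^{p/2}\big]\le C_p\hE[A^p]+C_p\hE\big[A^{p/2}G_{\sigma_j}^{p/4}\big]\le C_p\hE[A^p]+\tfrac12\hE\big[G_{\sigma_j}^{p/2}\big].
\]
The last term is finite. We move it to the left and let $j\to\infty$.

\smallskip\noindent{\bf(2)} Take $X_t:=\sup_{s\le t}|Y_s|$ for a supersolution and $X_t:=-\sup_{s\le t}|Y_s|$ for a subsolution. Part (1) applies with $A\le3Y_*+\int_0^Th_t\,dt$. For $p:=\alpha r<1$ we have $\hE[A^p]\le C_M$ by \eqref{weak}, so H\"older's inequality gives
\[
\hE\int_\nu^\sigma|Z_t|^p\,dt\le T^{1-p/2}\,\hE\bigg[\Big(\int_\nu^\sigma|Z_t|^2dt\Big)^{p/2}\bigg]\le C_M .
\]
The claim follows from \eqref{weak} and $(h+|Y|+|Z|)^p\le1+h+|Y|+|Z|^p$. \qed

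\head{Proof of Proposition \ref{prop:comp}:} Put $\cY:=Y-Y'$, $\cZ:=Z-Z'$ and $F_t:=|g(t,Y'_t,Z_t)-g(t,Y'_t,Z'_t)|$. By (H1), and by (H5) together with Lemma \ref{lem:energy}\,(2) for both triples,
\begin{equation}\label{F}
F\le\kappa|\cZ|\qquad\text{and}\qquad\hE\int_\nu^\sigma\big(F_t^r+|\cY_t|\big)\,dt\le C_M .
\end{equation}
We will use the first bound where $\cY$ is below a level $a\ge1$, and the second where it is above.

Define $\theta\in(0,\frac12)$ by $\frac1r+2\theta=1$, and let
\[
\varphi(x):=\int_0^{x^+}(u\wedge a)^\theta\,du,\qquad x\in\hR .
\]
This function is convex, and $\varphi'$ is absolutely continuous with density $\varphi''(x)=\theta x^{\theta-1}\one_{\{0<x<a\}}$. So It\^o's formula holds for $\varphi$, by the It\^o--Tanaka and occupation times formulas \cite[Chapter VI, \S1]{RY}. As $\varphi'$ is concave on $[0,\infty)$ and vanishes at $0$,
\begin{equation}\label{phi}
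(x^+\wedge1)^2\le x\varphi'(x)\le2\varphi(x)\le2a^\theta x^+,\qquad x\in\hR .
\end{equation}

On $\{\cY>0\}$, (H2) gives $g(t,Y_t,Z_t)-g(t,Y'_t,Z'_t)\le\lambda\cY_t+F_t$. Also $dV'-dV\ge0$ on $[\nu,\sigma]$. Therefore, on this interval,
\[
d\varphi(\cY_t)\ge-\big(2\lambda\varphi(\cY_t)+b_t\big)\,dt+\varphi'(\cY_t)\cZ_t\,dB_t,\qquad\text{where}\quad b:=\varphi'(\cY)F-\tfrac12\varphi''(\cY)|\cZ|^2 .
\]
On $\{\cY\le0\}$ we have $b=0$. On $\{0<\cY<a\}$, maximizing over $|\cZ|$ gives
\[
b\le\kappa\cY^\theta|\cZ|-\frac\theta2\cY^{\theta-1}|\cZ|^2\le\frac{\kappa^2}{2\theta}\cY^{1+\theta}\le\frac{\kappa^2}{\theta}\varphi(\cY).
\]
On $\{\cY\ge a\}$, Young's inequality gives
\[
b=a^\theta F\le a^{-\theta}F\,\cY^{2\theta}\le a^{-\theta}(F^r+\cY).
\]
Thus, with $c:=2\lambda+\kappa^2/\theta$, the process
\[
e^{ct}\varphi(\cY_t)+a^{-\theta}\int_\nu^te^{cs}\big(F_s^r+|\cY_s|\big)\,ds
\]
is a local submartingale on $[\nu,\sigma]$. It is of class (D) by \eqref{F} and \eqref{phi}. Writing $\delta:=\hE[\cY_\sigma^+]$, we conclude that
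\[
\hE\big[(\cY_\nu^+\wedge1)^2\big]\le2\,\hE[\varphi(\cY_\nu)]\le C_M\big(a^\theta\delta+a^{-\theta}\big)\qquad\text{for all }a\ge1 .
\]
If $0<\delta\le1$, take $a^\theta=\delta^{-1/2}$. If $\delta=0$, let $a\to\infty$. If $\delta>1$, then \eqref{comp} holds because its left side is at most $1$. \qed

\head{Proof of Corollary \ref{cor:eval}:} Let $\eta$ be integrable. On $[\sigma,T]$ the process $Y^{\sigma,\eta}$ is a local martingale of class (D), so $Y^{\sigma,\eta}_\sigma=\hE[\eta|\cF_\sigma]=\eta$. Together with $Z^{\sigma,\eta}$ and $-\int_0^\cdot\one_{\{s>\sigma\}}g(s,Y^{\sigma,\eta}_s,Z^{\sigma,\eta}_s)\,ds$, it forms a $g$-triple that is both a subsolution and a supersolution on $[\nu,\sigma]$. Both claims now follow from Proposition \ref{prop:comp}.

Let $\eta$ be non-integrable. If $\eta\ge Y_\sigma$, then $\hE[\eta^-]<\infty$ and $\cE^g_{\nu,\sigma}[\eta]=+\infty$. If $\eta\le Y_\sigma$, then $\hE[\eta^-]=\infty$ and $\cE^g_{\nu,\sigma}[\eta]=-\infty$. \qed

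\subsection{Proofs of the results in Section \ref{sec:pen}}

\head{Proof of Proposition \ref{prop:close}:} Define
\[
\nu:=\inf\{t\in[0,T]:Y_t-Y'_t\ge\varepsilon\}\wedge T,\qquad\sigma:=\inf\{t\in[\nu,T]:Y_t\le L_t\ \text{ or }\ Y'_t\ge U_t\}\wedge T .
\]
By \eqref{sign}, $(Y,Z,V)$ is a subsolution and $(Y',Z',V')$ is a supersolution on $[\nu,\sigma]$. At time $\sigma$ we have $Y_\sigma\le L_\sigma$, or $Y'_\sigma\ge U_\sigma$, or $Y_\sigma=Y'_\sigma=\xi$. In each case
\[
(Y_\sigma-Y'_\sigma)^+\le(L_\sigma-Y'_\sigma)^++(Y_\sigma-U_\sigma)^+ .
\]
Proposition \ref{prop:comp} then gives
\[
\varepsilon^2\,\hP\Big\{\max_{t\in[0,T]}(Y_t-Y'_t)\ge\varepsilon\Big\}\le\hE\Big[\big((Y_\nu-Y'_\nu)^+\wedge1\big)^2\Big]\le C_M\big(\fd(Y)+\fd(Y')\big)^{1/2}.
\]
The same holds with $Y$ and $Y'$ exchanged. \qed

\head{Proof of Proposition \ref{prop:pen}:} Set $\eta:=|\xi|+(L^+)_*+(U^-)_*\in L^1(\cF_T)$ and $\bar g:=0\vee g\vee g_-$, which is a generator by Remark \ref{rem:gen}. Let $(W,\bar Z)$ be the solution of BSDE$(\eta,\bar g)$ given by Proposition \ref{prop:BSDE}. Replacing $(\xi,g,L,U)$ by $(-\xi,g_-,-U,-L)$ turns $Y^n$ into $-Y^n$ and leaves $W$ unchanged. So it suffices to show that $L^++U^-\le W$, that $Y^n\le W$, and that $\|(L-Y^n)^+\|_D\to0$.

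\smallskip\noindent{\bf(1)} As $\bar g\ge0$, $W$ is a local supermartingale of class (D). Hence $W_t\ge\hE[\eta|\cF_t]\ge L_t^++U_t^-$. In particular $W\ge L$, so
\[
g_n(t,W_t,\bar Z_t)\le g(t,W_t,\bar Z_t)\le\bar g(t,W_t,\bar Z_t).
\]
Thus, for the generator $g_n$, the triple $\big(W,\bar Z,\int_0^\cdot(\bar g-g_n)(s,W_s,\bar Z_s)\,ds\big)$ is a supersolution on $[0,T]$, while $(Y^n,Z^n,0)$ is a subsolution. Since $\xi\le\eta$, the last assertion of Proposition \ref{prop:comp} and continuity give $Y^n\le W$.

\smallskip\noindent{\bf(2)} Let $n\in\hN$ and $\nu\in\cT$. Put $\sigma:=\inf\{t\in[\nu,T]:Y^n_t\ge L_t\}$, which is at most $T$ because $\xi\ge L_T$. On the event $\{\nu<\sigma\}=\{Y^n_\nu<L_\nu\}$ we have $Y^n_\sigma=L_\sigma$ and
\begin{equation}\label{below}
-W_t\le Y^n_t\le L_t\le W_t,\qquad dV^n_t=n(L_t-Y^n_t)\,dt,\qquad t\in[\nu,\sigma].
\end{equation}
So $(Y^n,Z^n,V^n)$ is a supersolution on $[\nu,\sigma]$ for the generator $g$. Let $f^{n,\nu}_t:=\one_{\{\nu<t\le\sigma\}}g(t,Y^n_t,Z^n_t)$. By (H4) and (H5),
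\[
|f^{n,\nu}_t|\le h_t+\kappa W_t+\kappa\one_{\{\nu<t\le\sigma\}}\big(h_t+|Y^n_t|+|Z^n_t|\big)^\alpha .
\]
Lemma \ref{lem:energy}\,(2), with $M=\|W\|_D$, bounds the last term in $L^r(dt\otimes d\hP)$ uniformly in $n$ and $\nu$. As $r>1$, the family $\{f^{n,\nu}\}_{n,\nu}$ is uniformly integrable for $dt\otimes d\hP$.

Let $\beta_t:=e^{-n(t-\nu)}$. By \eqref{below},
\[
d(\beta_tY^n_t)=-\beta_t\big(nL_t+f^{n,\nu}_t\big)\,dt+\beta_tZ^n_t\,dB_t\qquad\text{on }[\nu,\sigma].
\]
The stochastic integral is of class (D) on $[\nu,\sigma]$, because the other terms are. Hence it has mean zero. Integrating from $\nu$ to $\sigma$ and substituting $u=n(t-\nu)$, we obtain
\begin{equation}\label{violation}
(L_\nu-Y^n_\nu)^+=\int_0^\infty e^{-u}\big(L_\nu-L_{(\nu+u/n)\wedge\sigma}\big)\,du-\int_\nu^\sigma\beta_tf^{n,\nu}_t\,dt+\int_\nu^\sigma\beta_tZ^n_t\,dB_t .
\end{equation}
On $\{\nu=\sigma\}$ this identity holds because every term vanishes.

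Let $\mu(x):=\sup_{|t-s|\le x}|L_t-L_s|$ and $w(x):=\sup_{\tau\in\cT}\hE[W_\tau\wedge\mu(x)]$. The function $w$ is bounded and increasing. It tends to $0$ as $x\downarrow0$, because $L$ is continuous and $W$ is of class (D). For $\rho:=(\nu+u/n)\wedge\sigma$, \eqref{below} gives $|L_\nu-L_\rho|\le(W_\nu+W_\rho)\wedge\mu(u/n)$, whose expectation is at most $2w(u/n)$. Since $\beta\le1$ on $[\nu,\sigma]$ and $\int_\nu^\sigma\beta_t\,dt\le1/n$, taking expectations in \eqref{violation} shows that, for every $\ell>0$,
\[
\hE\big[(L_\nu-Y^n_\nu)^+\big]\le2\int_0^\infty e^{-u}w(u/n)\,du+\frac\ell n+\hE\int_0^T|f^{n,\nu}_t|\,\one_{\{|f^{n,\nu}_t|>\ell\}}\,dt .
\]
Take the supremum over $\nu$, let $n\to\infty$, and then let $\ell\to\infty$. Dominated convergence and uniform integrability give $\|(L-Y^n)^+\|_D\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\head{(1) (existence)} Propositions \ref{prop:close} and \ref{prop:pen} show that
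\begin{equation}\label{YCauchy}
(Y^n-Y^m)_*\to0\quad\text{in probability as }n,m\to\infty .
\end{equation}

\noindent{\bf(1a)} {\it(convergence of $Z^n$)} For $k\in\hN$, define
\begin{gather*}
X^k_t:=k\int_{t-1/k}^t\frac{L_{s\vee0}+U_{s\vee0}}{2}\,ds,\\
\tau_k:=\inf\Big\{t\in[0,T]:(X^k_t-L_t)\wedge(U_t-X^k_t)\le\frac1k\ \text{ or }\ |L_t|+|U_t|+W_t+\int_0^th_s\,ds\ge k\Big\}\wedge T .
\end{gather*}
The process $X^k$ is adapted, and its paths are continuously differentiable and converge uniformly to $(L+U)/2$. Since $\min_t(U_t-L_t)>0$, almost surely $\tau_k=T$ for all large $k$. As $\cF_0$ is trivial, it follows that $\hP\{\tau_k>0\}=1$ for all large $k$. Fix such a $k$.

On $[0,\tau_k]$ we have $L+\frac1k\le X^k\le U-\frac1k$. The measure $dV^n$ is positive only where $Y^n<L$ and negative only where $Y^n>U$. Therefore
\[
(X^k_t-Y^n_t)\,dV^n_t\ge\frac1k\,|dV^n_t|\qquad\text{on }[0,\tau_k].
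\]
On the same interval, $|X^k|$, $|Y^n|$ and $\int_0^\cdot h_s\,ds$ are at most $k$, and $|dX^k_t|\le k^2dt$. So Lemma \ref{lem:energy}\,(1) applies with $A\le3k+k^2T$. With $p=4$, it bounds $\int_0^{\tau_k}|Z^n_t|^2dt$ and $\int_0^{\tau_k}|dV^n_t|$ in $L^2(\hP)$, uniformly in $n$. By (H1) and (H4), the variables
\[
\Gamma_n:=\int_0^{\tau_k}\big(|g(t,Y^n_t,Z^n_t)|\,dt+|dV^n_t|\big)
\]
are then bounded in $L^2(\hP)$ as well. By \eqref{YCauchy}, $\Delta_{n,m}:=(Y^n-Y^m)_*\wedge2k$ tends to $0$ in $L^2(\hP)$. It\^o's formula for $(Y^n-Y^m)^2$ now gives
\[
\hE\int_0^{\tau_k}|Z^n_t-Z^m_t|^2dt\le\hE\big[\Delta_{n,m}^2+2\Delta_{n,m}(\Gamma_n+\Gamma_m)\big]\to0\qquad\text{as }n,m\to\infty .
\]
Since $\hP\{\tau_k<T\}\to0$, we conclude that $\int_0^T|Z^n_t-Z^m_t|^2dt\to0$ in probability.

\smallskip\noindent{\bf(1b)} {\it(passage to the limit)} By \eqref{YCauchy} and (1a), there is $(Y,Z)\in\hS^0\times\hH^{2,0}$ such that
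\[
(Y^n-Y)_*+\int_0^T|Z^n_t-Z_t|^2dt+\Big(\int_0^\cdot(Z^n_s-Z_s)\,dB_s\Big)_*\to0
\]
in probability. We pass to a subsequence along which this holds almost surely. Then $Y_T=\xi$ and $|Y|\le W$. So $Y$ is of class (D), and $Y\in\hS^p$ for all $p\in(0,1)$ by \eqref{weak}. Proposition \ref{prop:pen}\,(2), Fatou's lemma and continuity give $L\le Y\le U$. By (H1), (H3), (H4) and dominated convergence on each path,
\[
\int_0^T|g(t,Y^n_t,Z^n_t)-g(t,Y_t,Z_t)|\,dt\le\int_0^T\Big(\kappa|Z^n_t-Z_t|+|g(t,Y^n_t,Z_t)-g(t,Y_t,Z_t)|\Big)dt\to0 .
\]
Hence $V^n$ converges uniformly, almost surely, to the continuous adapted process
\[
V_t:=Y_0-Y_t-\int_0^tg(s,Y_s,Z_s)\,ds+\int_0^tZ_s\,dB_s .
\]

Fix a path. On a compact interval contained in $\{Y>L\}$ we have $Y^n>L$ for all large $n$. So $V^n$, and hence $V$, is non-increasing there. Likewise, $V$ is non-decreasing on each compact interval contained in $\{Y<U\}$. These two relatively open sets cover $[0,T]$, because $L<U$. By compactness, $[0,T]$ splits into finitely many intervals on each of which $V$ is monotone. Thus $V\in\hV^0$ and \eqref{sign} holds.

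Let $K,J\in\hK^0$ be the positive and negative variations of $V$. By \eqref{sign}, $dK$ vanishes on $\{Y>L\}$ and $dJ$ vanishes on $\{Y<U\}$. So $(Y,Z,K,J)$ solves \eqref{DRBSDE}.

\head{(2) (proof of \eqref{game1}--\eqref{game3})} Let $\nu\in\cT$ and $\tau,\gamma\in\cT_{\nu,T}$. Since $Y>L$ on $[\nu,\tau^*_\nu)$ and $Y<U$ on $[\nu,\gamma^*_\nu)$, the triple $(Y,Z,V)$ is a subsolution on $[\nu,\tau^*_\nu\wedge\gamma]$ and a supersolution on $[\nu,\tau\wedge\gamma^*_\nu]$. Corollary \ref{cor:eval} gives \eqref{game1}.

By continuity, $Y_{\tau^*_\nu}=L_{\tau^*_\nu}$ on $\{\tau^*_\nu<T\}$ and $Y_{\gamma^*_\nu}=U_{\gamma^*_\nu}$ on $\{\gamma^*_\nu<T\}$. Together with $L\le Y\le U$ and $Y_T=\xi$, this shows that
\[
R(\tau,\gamma^*_\nu)\le Y_{\tau\wedge\gamma^*_\nu}\qquad\text{and}\qquad Y_{\tau^*_\nu\wedge\gamma}\le R(\tau^*_\nu,\gamma).
\]
A second application of Corollary \ref{cor:eval} yields
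\[
\cE^g_{\nu,\tau\wedge\gamma^*_\nu}\big[R(\tau,\gamma^*_\nu)\big]\le Y_\nu\le\cE^g_{\nu,\tau^*_\nu\wedge\gamma}\big[R(\tau^*_\nu,\gamma)\big].
\]
The two outer terms coincide for $(\tau,\gamma)=(\tau^*_\nu,\gamma^*_\nu)$, which proves \eqref{game2}. The same inequalities give
\[
\essinf_{\gamma\in\cT_{\nu,T}}\,\esssup_{\tau\in\cT_{\nu,T}}\cE^g_{\nu,\tau\wedge\gamma}\big[R(\tau,\gamma)\big]\le Y_\nu\le\esssup_{\tau\in\cT_{\nu,T}}\,\essinf_{\gamma\in\cT_{\nu,T}}\cE^g_{\nu,\tau\wedge\gamma}\big[R(\tau,\gamma)\big].
\]
The right side never exceeds the left side, so \eqref{game3} follows.

\head{(3) (uniqueness)} Let $(Y',Z',K',J')$ be another solution with $Y'$ of class (D). Both $(Y,Z,K-J)$ and $(Y',Z',K'-J')$ are relaxed solutions with defect zero, so $Y=Y'$ by Proposition \ref{prop:close}. Uniqueness of the decomposition of a continuous semimartingale gives $Z=Z'$, and then $K-J=K'-J'$. The measures $dK$ and $dK'$ are carried by $\{Y=L\}$, while $dJ$ and $dJ'$ are carried by the disjoint set $\{Y=U\}$. Hence $K=K'$ and $J=J'$. \qed

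\end{document}
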